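\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Complex geodesics under optimal boundary regularity]
{Complex geodesics with prescribed boundary data under optimal boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the boundary regularity under which a bounded strongly linearly convex domain in $\C^n$ contains exactly one complex geodesic disc with a prescribed boundary point and a prescribed transversal direction. Huang and Wang obtained this for $C^3$-smooth boundaries. We prove it for $C^2$-smooth boundaries whose second derivatives satisfy a Dini condition at the prescribed point. The condition is sharp. For every concave modulus of continuity $\omega$ that violates it, there is a strongly convex domain of class $C^{2,\omega}$ with a boundary point at which the normal direction is taken by infinitely many geodesic discs and no other direction is taken at all. We also show that a boundary spherical representation, and a solution of the homogeneous complex Monge-Amp\`ere equation with a simple boundary pole, exist on every strongly linearly convex domain of class $C^2$.
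\end{abstract}
\maketitle

\section{Introduction}

Lempert's theory of complex geodesics \cite{Lem81,Lem84} ties the invariant metrics of a convex domain to the complex Monge-Amp\`ere operator of Bedford and Taylor \cite{BT82}. The geodesic discs through an interior point are labelled by their directions, and the resulting foliation yields the pluricomplex Green function. When the point is moved to the boundary, the corresponding foliation yields the pluricomplex Poisson kernel, but its construction has required more smoothness. In this paper we find exactly how smooth the boundary must be for the discs through a boundary point to be labelled by their directions. We then show that the foliation and the kernel exist even when this labelling breaks down.

A bounded domain $\Omega\subset\C^n$, $n>1$, is {\it strongly linearly convex} if it has a defining function $r\in C^2(\C^n)$ with
$$
\sum_{j,k}r_{z_j\bar z_k}(q)v_j\bar v_k>\Big|\sum_{j,k}r_{z_jz_k}(q)v_jv_k\Big|,
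\qquad q\in\partial\Omega,\quad 0\ne v\in T^{1,0}_q\partial\Omega .
$$
We fix such an $r$. Write $\nu_q$ for the outward unit normal at $q$, $d_\Omega$ for the Euclidean distance to $\partial\Omega$, and
$z\cdot w=\sum z_jw_j$, $\langle z,w\rangle=z\cdot\bar w$. Let $k_\Omega$ be the Kobayashi distance, normalized so that $k_\Delta(0,t)=\tanh^{-1}t$ on the unit disc $\Delta$. A {\it complex geodesic}, or simply a geodesic, is a holomorphic isometry $\varphi\colon(\Delta,k_\Delta)\to(\Omega,k_\Omega)$. By Lempert's work (see also \cite{KW13}), $\varphi$ extends to a $C^{1/2}$ map on $\overline\Delta$ with $\varphi(\partial\Delta)\subset\partial\Omega$. It has a unique {\it dual mapping} $\varphi^*$, holomorphic on $\Delta$ and $C^{1/2}$ on $\overline\Delta$, such that
$$
\varphi'\cdot\varphi^*=1\ \text{ on }\Delta,\qquad
\varphi^*(\zeta)=\zeta\mu(\zeta)\overline{\nu_{\varphi(\zeta)}}\ \text{ on }\partial\Delta,\quad \mu>0 .
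$$
By $\varphi'(1)$ we mean the limit of $(\varphi(\zeta)-\varphi(1))/(\zeta-1)$ as $\zeta\to1$ in $\overline\Delta$, when it exists. The identity is counted among the parabolic automorphisms of $\Delta$.

For $p\in\partial\Omega$ set
$$
\omega_p(t):=t+\sup_{|z-p|\le t}\|D^2r(z)-D^2r(p)\|.
$$
We call $p$ a {\it Dini point} if $\int_0^1\omega_p(t)\,dt/t<\infty$. Our first main result is the following.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\C^n$ $(n>1)$ be a bounded strongly linearly convex domain with $C^2$-smooth boundary, and let $p\in\partial\Omega$ be a Dini point.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2pc]
\item If $\varphi$ is a complex geodesic with $\varphi(1)=p$, then $\varphi'(1)$ and $(\varphi^*)'(1)$ exist, and $\langle\varphi'(1),\nu_p\rangle>0$.
\item For every $v\in\C^n$ with $\langle v,\nu_p\rangle>0$ there is a complex geodesic $\varphi$ with $\varphi(1)=p$ and $\varphi'(1)=v$. Any two such geodesics differ by a parabolic automorphism of $\Delta$ fixing $1$, and exactly one of them satisfies
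\begin{equation}\label{eq:normal}
\frac{d}{d\theta}\Big|_{\theta=0}|\varphi^*(e^{i\theta})|=0 .
\end{equation}
\end{enumerate}
\end{theorem}

The theorem applies in particular to every boundary point of a domain of class $C^{2,\gamma}$, for any $\gamma>0$.

Existence and uniqueness were first proved by Chang, Hu and Lee \cite{CHL88} for $C^{14}$-smooth boundaries. For $C^3$-smooth boundaries, existence goes back to Huang \cite{Hua94}, and uniqueness, with the normalization \eqref{eq:normal}, is the main result of Huang and Wang \cite{HW22}. These authors suggest that $C^3$ is the optimal regularity for the theory. They note that their uniqueness proof extends to $C^{2,\gamma}$ when $\gamma>(\sqrt5-1)/2$, and when $\gamma>1/2$ for strongly convex domains. The key to existence is that small geodesic discs are almost complex tangential. Estimates of this kind are now available for $C^{2,\gamma}$ boundaries; see \cite{KNO23,KNT23}. Dependence on the data, for $C^{4,\gamma}$ boundaries, was studied by Wang \cite{Wan21}.

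It is natural to hope that Theorem \ref{thm:main} holds on all $C^2$ domains. It does not, and the Dini condition cannot be weakened to any other condition on the modulus of continuity. We say that a boundary is of class $C^{2,\omega}$ if the second derivatives of some defining function have modulus of continuity $O(\omega)$.

\begin{theorem}\label{thm:sharp}
Let $n>1$, and let $\omega$ be a concave modulus of continuity with $\int_0^1\omega(t)\,dt/t=\infty$. There are a bounded strongly convex domain $\Omega\subset\C^n$ of class $C^{2,\omega}$ and a point $p\in\partial\Omega$, outside which $\partial\Omega$ is $C^\infty$-smooth, with the following properties.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2pc]
\item There is an $(n-1)$-parameter family of complex geodesics with pairwise distinct images, all satisfying $\varphi(1)=p$ and $\varphi'(1)=\nu_p$.
\item If a complex geodesic with $\varphi(1)=p$ has a derivative $v\in\C^n$ at $1$, even only along the radius, then $v$ is a positive multiple of $\nu_p$.
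\end{enumerate}
The domain can be taken arbitrarily close to the unit ball in the $C^{2,\omega}$ sense.
\end{theorem}

Thus, for a concave modulus $\omega$, the conclusion of Theorem \ref{thm:main} holds on all strongly linearly convex domains of class $C^{2,\omega}$ if and only if $\int_0^1\omega(t)\,dt/t<\infty$. In the example it fails for every admissible $v$. This parallels the role of Dini-smooth curves in the boundary differentiability of Riemann maps \cite[Chapter 3]{Pom92}.

Uniqueness in Theorem \ref{thm:main} is a special case of a statement that needs no hypothesis beyond $C^2$.

\begin{theorem}\label{thm:unique}
Let $\Omega\subset\C^n$ $(n>1)$ be a bounded strongly linearly convex domain with $C^2$-smooth boundary. There is a constant $C_\Omega>0$ with the following property. If $\varphi,\psi$ are complex geodesics with $\varphi(1)=\psi(1)=p$ and
$$
\liminf_{t\to0^+}\frac{|\varphi(1-t)-\psi(1-t)|}{t}\,
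\exp\Big(C_\Omega\int_t^1\frac{\omega_p(s)}{s}\,ds\Big)=0,
$$
then $\psi=\varphi\circ\sigma$ for a parabolic automorphism $\sigma$ of $\Delta$ fixing $1$.
\end{theorem}

The exponential factor is $t^{-o(1)}$, so contact of any order greater than one forces two geodesic discs to coincide. The factor is optimal up to the value of $C_\Omega$; see Remark \ref{rem:rate}.

In \cite{BP05,BPT09,HW22}, geodesics with prescribed direction are the tool for solving
\begin{equation}\label{eq:MA}
\begin{cases}
u\in{\rm Psh}(\Omega)\cap L^\infty_{\rm loc}(\Omega),\quad u<0,\quad (dd^cu)^n=0&\text{on }\Omega,\\
\lim_{z\to x}u(z)=0&\text{for }x\in\partial\Omega\setminus\{p\},\\
u(z)\approx-|z-p|^{-1}&\text{as }z\to p\text{ nontangentially}.
\end{cases}
\end{equation}
The last line means that $-u(z)|z-p|$ lies between two positive constants near $p$ in each region $|z-p|<\beta\,d_\Omega(z)$. Although directions are not available on a general $C^2$ domain, the applications survive. Let $g_\Omega=\log\tanh k_\Omega$, and let $\mathbb B^n$ be the unit ball.

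\begin{theorem}\label{thm:MA}
Let $\Omega\subset\C^n$ $(n>1)$ be a bounded strongly linearly convex domain with $C^2$-smooth boundary, and let $p\in\partial\Omega$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2pc]
\item The limit $P(z)=\lim_{w\to p}g_\Omega(z,w)/d_\Omega(w)$ exists locally uniformly on $\Omega$. It extends continuously to $\overline\Omega\setminus\{p\}$ and solves \eqref{eq:MA}, and its sub-level sets are the horospheres with center $p$.
\item There is a homeomorphism $\Psi\colon\overline\Omega\to\overline{\mathbb B}^n$ with $\Psi(p)=e_1$ such that $\Psi\circ\varphi$ is a complex geodesic of $\mathbb B^n$ for every complex geodesic $\varphi$ of $\Omega$ with $\varphi(1)=p$, and
$$
P=-\frac{1-|\Psi|^2}{|1-\Psi_1|^2}.
$$
\end{enumerate}
\end{theorem}

Both parts were proved in \cite{HW22} for $C^3$-smooth boundaries. For {\it convex} domains, part (i) is due to Arosio, Bracci and Fiacchi \cite{ABF25}, who use metric methods and also treat finite type. Our $\Psi$ is not canonical in general, and we do not claim that it preserves nontangential regions, as the representation in \cite{HW22} does. Solutions of \eqref{eq:MA} need not be proportional to $P$, even on the ball \cite{Wan26}.

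Several ingredients of the proofs come from earlier work. Lifting a geodesic to a disc attached to a totally real manifold is an idea of Webster \cite{Web78} and Lempert \cite{Lem81}. Averaging two left inverses and applying the Burns-Krantz theorem \cite{BK94,BZZ06} is the idea of \cite{HW22}. Raising an order of vanishing by means of the Hilbert transform appears, for a linear problem with H\"older coefficients, in \cite{Wan21}. What removes the restrictions on the regularity here is a scale-by-scale estimate for the {\it difference} of two lifted discs. It shows that first order contact improves by itself to contact of order well above $3/2$.

Section \ref{sec:unique} contains this estimate and the proof of Theorem \ref{thm:unique}. Theorem \ref{thm:main} is proved in Section \ref{sec:exist}, Theorem \ref{thm:sharp} in Section \ref{sec:sharp}, and Theorem \ref{thm:MA} in Section \ref{sec:MA}.

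\section{Uniqueness of complex geodesics on $C^2$ domains}\label{sec:unique}

From now on $\alpha:=7/8$, and $C$ denotes a constant that may change from line to line.

\subsection{Two lemmas in one variable}
Let $\HH$ be the upper half-plane and $D_R^+=\HH\cap\{|\tau|<R\}$. Let $\mathcal H$ be the class of maps $u\colon D_1^+\to\C^N$ of the form
$$
u=E+\mathcal Cg,\qquad \mathcal Cg(\tau)=\frac1\pi\int_{-1}^1\frac{g(t)}{t-\tau}\,dt,
$$
where $g\in L^2((-1,1),\R^N)$, and $E$ is holomorphic on $\Delta$ and real on $(-1,1)$. Such a map has boundary values in $L^2_{\rm loc}(-1,1)$, with $\im u=g$. Put $\|u\|=\|g\|_{L^2}+\sup_{|\tau|\le1/2}|E|$.

A holomorphic map $u=O(|\tau|^{-1/4})$ on $D_1^+$ that is continuous on $\overline{D_1^+}\setminus\{0\}$ belongs to $\mathcal H$. Indeed, with $g=\im u$, the harmonic function $\im(u-\mathcal Cg)$ vanishes on $(-1,1)\setminus\{0\}$ and is $O(|\tau|^{-1/4})$, so its odd reflection is harmonic on $\Delta$.

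For $u\in\mathcal H$ and $j\ge1$ set
\begin{gather*}
I_j=\{t\in\R:2^{-j-1}<|t|\le2^{-j}\},\qquad [u]_j=\Big(2^j\int_{I_j}|u|^2\,dt\Big)^{1/2},\\
c_j=E(0)+\frac1\pi\int_{2^{-j}<|t|<1}\frac{g(t)}t\,dt\in\R^N,\qquad
b_j=2^{-\alpha j}\|u\|+\sum_{k\ge1}2^{-\alpha|k-j|}[g]_k .
\end{gather*}
The sum is finite because $[g]_k\le2^{k/2}\|u\|$. A {\it gauge} is a continuous nondecreasing function $\varepsilon\colon[0,2]\to[0,\varepsilon_*]$ with $\varepsilon(0)=0$. Here $\varepsilon_*\le1/2$ is an absolute constant, fixed in the next proof. We write
$$
\Lambda(y)=\int_y^1\frac{\varepsilon(s)}s\,ds,\qquad
\bar\varepsilon_j=\sum_{k\ge1}2^{-\alpha|k-j|}\varepsilon(2^{-k}).
$$
Then $\bar\varepsilon_j\to0$, and monotonicity gives $\sum_{k\le j}\bar\varepsilon_k\le C\Lambda(2^{-j})$.

\begin{lemma}\label{lem:dyadic}
There are absolute constants $C,C_0$ such that every $u\in\mathcal H$ satisfies
\begin{equation}\label{eq:basic}
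|c_{j+1}-c_j|\le b_j,\qquad [u-c_j]_j+|u(iy)-c_j|\le Cb_j\quad(0<y\in I_j),
\end{equation}
and the following statements hold.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2pc]
\item If $[\im u]_j=O(2^{-\gamma j})$ with $0<\gamma<1$, then there is $c\in\R^N$ such that $[u-c]_j=O(2^{-\gamma j})$ and $u(iy)=c+O(y^\gamma)$.
\item If $|\im u(t)|\le\varepsilon(|t|)|u(t)|$ a.e.\ for some gauge $\varepsilon$, then
$$
b_j\le2\bar\varepsilon_j|c_j|+2^{1-\alpha j}\|u\|,\qquad |c_j|\le C\|u\|e^{C\Lambda(2^{-j})}.
$$
\item In the situation of {\rm(ii)}, let $A$ be a complex linear map that is injective on $\R^N$. If $\liminf_{y\to0}|Au(iy)|e^{C_0\Lambda(y)}=0$, then $[u]_j=O(2^{-\alpha j})$ and $u(iy)=O(y^\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $|c_{j+1}-c_j|\le[g]_j\le b_j$. Let $|\tau|\in I_j$, with $\tau$ real or purely imaginary. For $t\in I_k$ we have
$$
\Big|\frac1{t-\tau}-\frac1t\Big|\le C2^{2k-j}\quad(k\le j-2),\qquad
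\Big|\frac1{t-\tau}\Big|\le C2^j\quad(k\ge j+2).
$$
For $|k-j|\le1$ use the $L^2$-boundedness of the Hilbert transform if $\tau$ is real, and the bound $|t-\tau|\ge|\tau|$ if $\tau$ is imaginary. Since $|E(\tau)-E(0)|\le C|\tau|\,\|u\|$, we obtain
\begin{equation}\label{eq:ej}
[u-c_j]_j+|u(iy)-c_j|\le Ce_j,\qquad e_j:=2^{-j}\|u\|+\sum_{k\ge1}2^{-|k-j|}[g]_k\le b_j .
\end{equation}
This proves \eqref{eq:basic}. It also proves (i), where $e_j=O(2^{-\gamma j})$ and $c=\lim c_j$.

(ii) By \eqref{eq:ej},
$$
[g]_k\le\varepsilon(2^{-k})\big(|c_j|+|c_k-c_j|+Ce_k\big).
$$
Multiply by $2^{-\alpha|k-j|}$ and sum over $k$. The term $|c_k-c_j|$ is at most the sum of the $[g]_l$ with $l$ between $j$ and $k$. Changing the order of summation, and using $\alpha<1$, gives
$$
\sum_k2^{-\alpha|k-j|}\big(|c_k-c_j|+e_k\big)\le Cb_j .
$$
Hence $b_j\le2^{-\alpha j}\|u\|+\bar\varepsilon_j|c_j|+C\varepsilon_*b_j$. Fix $\varepsilon_*$ so small that $C\varepsilon_*\le1/2$ and $\bar\varepsilon_j\le1/100$ for all gauges. The first inequality follows, and with it
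\begin{equation}\label{eq:drift}
|c_{j+1}-c_j|\le2\bar\varepsilon_j|c_j|+2^{1-\alpha j}\|u\|.
\end{equation}
Iterating \eqref{eq:drift} from $|c_1|\le C\|u\|$ gives the second inequality.

(iii) Put $S_J=\sum_{k\le J}\bar\varepsilon_k$, and choose $C_0$ so that $4S_J\le C_0\Lambda(2^{-J})$. By \eqref{eq:drift}, $|c_j|\le e^{4\bar\varepsilon_j}(|c_{j+1}|+2^{1-\alpha j}\|u\|)$. Since $e^{4/100}<2^\alpha$, iteration yields
\begin{equation}\label{eq:back}
|c_j|\le e^{4S_J}|c_J|+C2^{-\alpha j}\|u\|,\qquad J>j .
\end{equation}
As $c_J$ is real, $|c_J|\le C_A|Ac_J|\le C_A(|Au(iy)|+b_J)$ for $0<y\in I_J$. By (ii), for large $J$ this gives $|c_J|\le C_A(|Au(iy)|+2^{-\alpha J}\|u\|)$. The hypothesis therefore implies $\liminf e^{4S_J}|c_J|=0$. So \eqref{eq:back} gives $c_j=O(2^{-\alpha j})$, then $b_j=O(2^{-\alpha j})$, and \eqref{eq:basic} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:reg}
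Let $Y\colon\overline{D_2^+}\to\C^N$ be continuous, holomorphic on $D_2^+$, and bounded by $M$. Suppose that, for some gauge $\varepsilon$,
$$
|\im(Y(t)-Y(t'))|\le\varepsilon(s)|Y(t)-Y(t')|\qquad\text{whenever }t,t'\in[-s,s],\ s\le2 .
$$
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2pc]
\item $|Y(t)-Y(0)|\le CM|t|e^{C\Lambda(|t|)}$ for real $|t|\le1/2$, with an absolute constant $C$.
\item If $\Lambda(0)<\infty$, there is $c$ such that $|Y(t)-Y(0)-ct|\le M|t|\,o(1)$ as $t\to0$ in $\R$, where the $o(1)$ depends only on $\varepsilon$.
\item Let $A$ be complex linear and injective on $\R^N$. If $A(Y(\tau)-Y(0))/\tau$ converges as $\tau\to0$ along the imaginary axis, then it converges to the same limit along $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small real $h$ put $u_h=(Y(\cdot+h)-Y)/h$. Choose $\chi\in C_c^\infty(-3/2,3/2)$ with $\chi\ge0$ and $\chi=1$ on $[-1,1]$. Extend it to a smooth function $\tilde\chi$, supported in $|\re\tau|<3/2$, $|\im\tau|<1/4$, with $\bar\partial\tilde\chi=O(|\im\tau|^2)$. Cauchy's estimate gives $|u_h|\le CM/\im\tau$ there. By Stokes' formula, $|\int_\R\chi\,u_h\cdot u_h\,dt|\le CM^2$. On the real axis
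$$
\re(u_h\cdot u_h)=|u_h|^2-2|\im u_h|^2\ge|u_h|^2/2 .
$$
Letting $h\to0$, we see that $Y|_{[-1,1]}$ is absolutely continuous, with derivative of $L^2$-norm at most $CM$.

Write $Y=E+\mathcal C(\im Y)$; here $|\im E|\le2M$ on $\Delta$. Differentiating and integrating by parts, we find that $u:=Y'$ lies in $\mathcal H$ with $\|u\|\le CM$. Its boundary values are the derivative of $Y|_\R$, so Lemma \ref{lem:dyadic}(ii) applies to $u$. For $k\ge j$ we have $b_k\le2^{\alpha(k-j)}b_j$, and hence $|c_k-c_j|\le C2^{\alpha(k-j)}b_j$. Integrating \eqref{eq:basic} over the dyadic intervals gives
\begin{equation}\label{eq:taylor}
|Y(\tau)-Y(0)-c_j\tau|\le C2^{-j}b_j
\end{equation}
for real or imaginary $\tau$ with $|\tau|\le2^{-j}$. This proves (i).

If $\Lambda(0)<\infty$, then $b_j\le CMe^{C\Lambda(0)}(\bar\varepsilon_j+2^{-\alpha j})$. This is summable, so $c_j$ converges at a rate determined by $\varepsilon$, and (ii) follows.

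In (iii), \eqref{eq:taylor} gives $|c_j|\le C_A|Ac_j|\le O(1)+O(b_j)\le O(1)+o(|c_j|)$. So $c_j$ is bounded and $b_j\to0$. The claim follows from \eqref{eq:taylor}.
\end{proof}

\subsection{Boundary regularity of complex geodesics}
Until the end of Section \ref{sec:exist}, $\Omega$ is a bounded strongly linearly convex domain with $C^2$-smooth boundary. For a compact set $K\subset\Omega$, let $\mathcal F_K$ be the family of geodesics with $\varphi(0)\in K$. We use the following known facts. For (F1)--(F3) see \cite{Lem84,KW13,APS04}, and for (F4) see \cite{FR87} or \cite[Section 2.3]{Aba89}.

\begin{enumerate}[label=(F\arabic*),leftmargin=2.6pc]
\item The complex tangent hyperplane at $q\in\partial\Omega$ meets $\overline\Omega$ only at $q$.
\item Any two points of $\Omega$ lie on a geodesic. For a geodesic $\varphi$ and $z\in\Omega$, the function $(z-\varphi)\cdot\varphi^*$ has exactly one zero $\varrho(z)$ in $\Delta$, and it is simple. The {\it left inverse} $\varrho\colon\Omega\to\Delta$ is holomorphic, with $\varrho\circ\varphi={\rm Id}$. Also $(\varphi\circ\sigma)^*=(\varphi^*\circ\sigma)/\sigma'$ for $\sigma\in{\rm Aut}(\Delta)$.
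\item For $\varphi\in\mathcal F_K$, the maps $\varphi,\varphi^*$ are bounded in $C^{1/2}(\overline\Delta)$, and $|\varphi^*|$ is bounded below on $\partial\Delta$, uniformly in $\varphi$.
\item For each $c>0$, the function $k_\Omega(z,w)+\frac12\log d_\Omega(z)+\frac12\log d_\Omega(w)$ is bounded on the set $|z-w|\ge c$.
\end{enumerate}

We recall why (F3) needs only $C^2$. The standard boundary estimates for the Kobayashi distance and metric give $|\varphi'(\zeta)|\le C(1-|\zeta|)^{-1/2}$. The zero-free function $(\varphi-\varphi(0))\cdot\varphi^*/\zeta$ equals $1$ at $0$, and equals $\mu\langle\varphi-\varphi(0),\nu_\varphi\rangle$ on $\partial\Delta$. So (F1) and Privalov's theorem bound $\log\mu$ in $C^{1/2}$.

These facts have three consequences. First, every sequence in $\mathcal F_K$ has a subsequence along which $\varphi_k\to\varphi$ and $\varphi_k^*\to\varphi^*$ uniformly, with $\varphi\in\mathcal F_K$. In particular, for $z\in\Omega$ and $p\in\partial\Omega$ there is a geodesic with $\varphi(0)=z$ and $\varphi(1)=p$.

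Second, if $\psi$ is another geodesic, then
\begin{equation}\label{eq:rigid}
\varrho\circ\psi=\sigma\in{\rm Aut}(\Delta)\quad\Longrightarrow\quad\psi=\varphi\circ\sigma .
\end{equation}
Indeed, $(\psi-\varphi\circ\sigma)\cdot(\varphi^*\circ\sigma)$ vanishes on $\overline\Delta$, and (F1) applies on $\partial\Delta$.

Third, all geodesic discs of diameter at least $d>0$ meet a fixed compact set $K_d\subset\Omega$. To see this, take $z,w$ on such a disc with $|z-w|\ge2d/3$, and a point $m$ with $|m-z|=d/3$ on the real geodesic between them. Then (F4) and $k_\Omega(z,w)=k_\Omega(z,m)+k_\Omega(m,w)$ bound $d_\Omega(m)$ from below. So such a geodesic belongs to $\mathcal F_{K_d}$ after composition with an automorphism fixing $1$.

We now lift geodesics. Fix $q\in\partial\Omega$, take unitary coordinates with $\nu_q=e_1$, and write $z=(z_1,\hat z)$. Near $q$ put
$$
\Gamma=(r_{z_2},\dots,r_{z_n})/r_{z_1},\qquad \Gamma_0=\arg r_{z_1}.
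$$
The differentials of these maps at $z$ and at $q$ differ by $O(\omega_q(|z-q|))$. The real $(2n-1)$-dimensional space
$$
T=\{(X,d\Gamma_qX):X\in T_q\partial\Omega\}\subset\C^n\times\C^{n-1}
$$
is totally real. Indeed, a vector in $T\cap iT$ has $X\in T_q^{1,0}\partial\Omega$ and $\sum_kr_{z_j\bar z_k}(q)\bar X_k=0$ for $j\ge2$, so $X=0$ because the Levi form is definite.

Choose a complex linear isomorphism $L$ of $\C^{2n-1}$ with $L(T)=\R^{2n-1}$. Let $\ell$ be the complex linear form with real coefficients such that $\ell(L(X,d\Gamma_qX))=d(\Gamma_0)_qX$ for $X\in T_q\partial\Omega$. Let $A$ be $L^{-1}$ followed by the projection onto $\C^n$. Then $A$ maps $\R^{2n-1}$ isomorphically onto $T_q\partial\Omega$. By compactness, $L$, $L^{-1}$ and $\ell$ can be chosen bounded uniformly in $q$.

Let $\zeta(\tau)=(1+i\tau)/(1-i\tau)$, which maps $\HH$ onto $\Delta$. To a geodesic with $\varphi(1)=q$ we associate
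$$
f=\varphi\circ\zeta,\qquad f^*=(\varphi^*\circ\zeta)/\zeta' .
$$
Then $f'\cdot f^*=1$, and on $\R$ the vector $if^*$ is a positive multiple of $(r_{z_1},\dots,r_{z_n})\circ f$. Near $\tau=0$ define
$$
U=L\big(f-q,\ \widehat{f^*}/f_1^*\big),\qquad V=\log(if_1^*)-i\ell(U).
$$
Thus $AU=f-q$, and $(f,f^*)$ is a holomorphic function of $(U,V)$. On $\R$ we have $U=L(f-q,\Gamma\circ f)$ and $\im V=\Gamma_0\circ f-\ell(\re U)$.

If $z,\tilde z\in\partial\Omega$ lie within a small distance $s$ of $q$, then $z-\tilde z$ is within $Cs|z-\tilde z|$ of $T_q\partial\Omega$. The mean value theorem for $\Gamma$ and $\Gamma_0$ therefore gives our basic inequality. For two geodesics $f,\tilde f$ as above, possibly equal, and real $t,\tilde t$ with $|f(t)-q|,|\tilde f(\tilde t)-q|\le s$,
\begin{equation}\label{eq:key}
|\im(U(t)-\tilde U(\tilde t))|+|\im(V(t)-\tilde V(\tilde t))|
\le C_1\,\omega_q(s)\,|U(t)-\tilde U(\tilde t)| .
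\end{equation}
Here $C_1$ depends only on $\Omega$ and $r$.

\begin{proposition}\label{prop:reg}
Let $K\subset\Omega$ be compact.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2pc]
\item For each $\gamma<1$, the maps $\varphi,\varphi^*$ with $\varphi\in\mathcal F_K$ are bounded in $C^\gamma(\overline\Delta)$.
\item If $p$ is a Dini point, then for $\varphi\in\mathcal F_K$ with $\varphi(1)=p$ the quotients
$$
\frac{\varphi(\zeta)-p}{\zeta-1},\qquad\frac{\varphi^*(\zeta)-\varphi^*(1)}{\zeta-1}
$$
extend continuously to $\overline\Delta$. They are uniformly bounded and equicontinuous at $1$.
\item If any geodesic $\varphi$ has a radial derivative at $1$, then $\varphi'(1)$ exists.
\end{enumerate}
\end{proposition}

The H\"older regularity in (i) goes back to \cite{CCS99}.

\begin{proof}
Let $q=\varphi(1)$. By (F3) and \eqref{eq:key}, for small $\delta>0$ the map $Y(\tau)=(U,V)(\delta\tau)$ satisfies the hypothesis of Lemma \ref{lem:reg}, with
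\begin{equation}\label{eq:gauge}
\varepsilon(s)=C_1\omega_q(C\sqrt{\delta s}\,).
\end{equation}
The constants $C$, $\delta$, $M$ are uniform in $\varphi\in\mathcal F_K$. As $\omega_q(t)\to0$ uniformly in $q$, we may choose $\delta$ so that the exponential in Lemma \ref{lem:reg}(i) is at most $|t|^{\gamma-1}$. Applying this to all rotations of $\varphi$ bounds $\varphi,\varphi^*$ in $C^\gamma(\partial\Delta)$, and hence in $C^\gamma(\overline\Delta)$.

At a Dini point the gauge \eqref{eq:gauge} has $\Lambda(0)<\infty$. By Lemma \ref{lem:reg}, the boundary values of the quotients in (ii) are continuous, uniformly bounded and equicontinuous at $1$. The quotients belong to the Hardy space $H^1$ by (i), so they are the Poisson integrals of their boundary values. This proves (ii). Part (iii) follows in the same way from Lemma \ref{lem:reg}(iii), applied to $U(\delta\tau)$ and $A$.
\end{proof}

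\begin{lemma}\label{lem:asym}
Let $\varphi\in\mathcal F_K$ have left inverse $\varrho$, and put $q=\varphi(1)$. The following estimates are uniform in $\varphi$. As $\zeta\to1$ in a Stolz region,
\begin{equation}\label{eq:normalpart}
|\varphi^*(1)|\,\langle q-\varphi(\zeta),\nu_q\rangle=1-\zeta+O(|1-\zeta|^{2\alpha}).
\end{equation}
For $z\in\Omega$ put $\eta_0=1-|\varphi^*(1)|\langle q-z,\nu_q\rangle$. If $\eta_0\to1$ in a Stolz region and $|z-q|=O(|1-\eta_0|^\alpha)$, then
\begin{equation}\label{eq:rho}
\varrho(z)=\eta_0+O(|1-\eta_0|^{2\alpha}).
\end{equation}
Consequently $\varphi$ is injective on $\overline\Delta$, and for $\psi\in\mathcal F_K$ with $\psi(1)=q$,
\begin{equation}\label{eq:angular}
\frac{1-\varrho(\psi(\zeta))}{1-\zeta}\longrightarrow\frac{|\varphi^*(1)|}{|\psi^*(1)|}
\qquad\text{as }\zeta\to1\text{ in a Stolz region}.
\end{equation}
\end{lemma}

\begin{proof}
In a Stolz region, Proposition \ref{prop:reg}(i) gives $|\varphi'|\le C|1-\zeta|^{\alpha-1}$. Hence $\varphi'\cdot\varphi^*(1)=1+O(|1-\zeta|^{2\alpha-1})$, and integration gives \eqref{eq:normalpart}.

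Put $t=|1-\eta_0|$. For $|\eta-\eta_0|\le ct$, with $c$ small, it follows that
$$
(z-\varphi(\eta))\cdot\varphi^*(\eta)=\eta_0-\eta+O(t^{2\alpha}).
$$
Rouch\'e's theorem yields \eqref{eq:rho}, and the two estimates together give \eqref{eq:angular}. Finally, if $\varphi(\zeta_0)=q$, then $|\zeta_0|=1$. By \eqref{eq:rho} for $\varphi$ and for a rotation of $\varphi$, $\varrho(q-s\nu_q)$ tends both to $1$ and to $\zeta_0$ as $s\to0^+$. So $\zeta_0=1$. Rotating $\varphi$, we get injectivity on $\partial\Delta$; injectivity on $\Delta$ is part of (F2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}
Let $f,f^*,U,V$ be associated with $\varphi$, and $\tilde f,\tilde f^*,\tilde U,\tilde V$ with $\psi$, at $q=p$. Below, $\tau=iy$ and $y\to0^+$, unless $\tau$ is the variable of a map being defined. We shall use that $|f'|+|(f^*)'|=O(y^{\alpha-1})$ on the disc of radius $y/2$ about $iy$, and likewise for $\tilde f$.

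\smallskip
{\it Step 1: the contact improves.} For small $\delta$, the map $u(\tau)=(U-\tilde U)(\delta\tau)/\tau$ is $O(|\tau|^{\alpha-1})$, so it lies in $\mathcal H$. By \eqref{eq:key}, it satisfies the hypothesis of Lemma \ref{lem:dyadic}(ii) with the gauge \eqref{eq:gauge}. If $1-t=\zeta(i\delta y)$, then
$$
\Lambda(y)=2C_1\int_{C\sqrt{\delta y}}^{C\sqrt\delta}\frac{\omega_p(s)}s\,ds
\le2C_1\int_t^1\frac{\omega_p(s)}s\,ds+O(1).
$$
Take $C_\Omega=2C_0C_1$. Since $A(U-\tilde U)=f-\tilde f$, Lemma \ref{lem:dyadic}(iii) applies. We get
\begin{equation}\label{eq:step1}
[u]_j=O(2^{-\alpha j}),\qquad U(\tau)-\tilde U(\tau)=O(y^{1+\alpha}).
\end{equation}

\smallskip
{\it Step 2: choice of the parametrization.} By \eqref{eq:step1} and \eqref{eq:normalpart}, $|\varphi^*(1)|=|\psi^*(1)|$, so $V(0)=\tilde V(0)$. Hence $v(\tau)=(V-\tilde V)(\delta\tau)/\tau$ lies in $\mathcal H$, and \eqref{eq:key} gives $[\im v]_j=O([u]_j)$. By Lemma \ref{lem:dyadic}(i), there is a {\it real} number $a$ with $V(\tau)-\tilde V(\tau)=2a\tau+O(y^{1+\alpha})$. Together with \eqref{eq:step1}, this gives
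$$
\tilde f(\tau)=f(\tau)+O(y^{1+\alpha}),\qquad
\tilde f^*(\tau)=(1-2a\tau)f^*(\tau)+O(y^{1+\alpha}).
$$
The parabolic automorphism $\sigma_a(\tau)=\tau/(1-a\tau)$ of $\HH$ satisfies $\sigma_a(\tau)-\tau=O(y^2)$ and
\begin{equation}\label{eq:parabolic}
(f\circ\sigma_a)^*(\tau)=(1-a\tau)^2f^*(\sigma_a(\tau)).
\end{equation}
After replacing $f$ by $f\circ\sigma_a$, we therefore have
\begin{equation}\label{eq:step2}
X:=\tilde f(\tau)-f(\tau)=O(y^{1+\alpha}),\qquad
X^*:=\tilde f^*(\tau)-f^*(\tau)=O(y^{1+\alpha}).
\end{equation}
It remains to show that $\tilde f=f$.

\smallskip
{\it Step 3: rigidity.} Let $R,\tilde R\colon\Omega\to\HH$ be the left inverses of $f,\tilde f$, and put $h=R\circ\tilde f$ and $\tilde h=\tilde R\circ f$. The point $h(\tau)$ is the zero of
$$
F(\eta)=(\tilde f(\tau)-f(\eta))\cdot f^*(\eta).
$$
On any disc $|\eta-\tau|\le Cy^{1+\alpha}$ we have $|\tilde f(\tau)-f(\eta)|=O(y^{2\alpha})$, and so
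$$
F'(\eta)=-1+(\tilde f(\tau)-f(\eta))\cdot(f^*)'(\eta)=-1+O(y^{3\alpha-1}).
$$
Thus $F(\eta)=X\cdot f^*(\tau)-(\eta-\tau)+O(y^{4\alpha})$ there. By Rouch\'e's theorem, and by symmetry,
$$
h(\tau)=\tau+X\cdot f^*(\tau)+O(y^{4\alpha}),\qquad
\tilde h(\tau)=\tau-X\cdot\tilde f^*(\tau)+O(y^{4\alpha}).
$$
Hence the self-map $k=(h+\tilde h)/2$ of $\HH$ satisfies
$$
k(\tau)=\tau-\tfrac12X\cdot X^*+O(y^{4\alpha})=\tau+O(y^{7/2}).
$$
By the radial Burns-Krantz theorem \cite{BZZ06}, $k$ is the identity. For completeness: Julia's lemma shows that $\im(1/\tau-1/k)\ge0$ on $\HH$; this harmonic function is $o(y)$ at $iy$, so it vanishes by Harnack's inequality; and then $1/\tau-1/k$ is a constant, which must be $0$.

It follows that $0<\im h\le2\im\tau$ on $\HH$, so $h$ is a real affine map. Since $h(iy)=iy+o(y)$, it is the identity. Now \eqref{eq:rigid} gives $\tilde f=f$. \qed

\section{Existence of complex geodesics with prescribed direction}\label{sec:exist}

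The following is a version, at a Dini point, of Huang's non-degeneracy property \cite{Hua94}. Its proof uses the observation that the lift of a small geodesic has at most one pole.

\begin{proposition}\label{prop:small}
Let $p$ be a Dini point. For every $\eta>0$ there is $d>0$ such that each geodesic with $\varphi(1)=p$ and ${\rm diam}\,\varphi(\Delta)<d$ satisfies
$$
|\langle\varphi(\zeta)-p,\nu_p\rangle|\le\eta\,|\varphi(\zeta)-p|,\qquad\zeta\in\overline\Delta .
$$
\end{proposition}

\begin{proof}
We may assume $\eta<1$. It suffices to prove the inequality for small $\eta$ with $C\eta$ in place of $\eta$, where $C$ depends only on $\Omega$ and $r$. Use the coordinates and the maps $L,A$ of Section \ref{sec:unique} at $q=p$.

For small $d$, the function $\varphi_1^*/\zeta$ has positive real part on $\partial\Delta$. So $\varphi_1^*$ has exactly one zero in $\overline\Delta$. Composing $\varphi$ with an automorphism fixing $1$, we may assume that this zero is at $0$. Then
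$$
U=L\big(\varphi-p,\ \widehat{\varphi^*}/\varphi_1^*\big)
$$
is holomorphic on $\Delta$ except for at most a simple pole at $0$. Its residue $a$ satisfies $Aa=0$. Also $|a|\le Cd$, because $|U|\le Cd$ on $\partial\Delta$. Put
$$
Q(\zeta)=U(\zeta)-a(\zeta^{-1}-1)-\bar a(\zeta-1).
$$
This map is holomorphic on $\Delta$ and $C^{1/2}$ on $\overline\Delta$, with $Q(1)=0$ and $\im Q=\im U$ on $\partial\Delta$. The estimate for $U$ in \eqref{eq:key} now holds on the whole circle. It gives
\begin{equation}\label{eq:Q}
|\im(Q(\zeta)-Q(\zeta'))|\le C\omega_p(s)\big(|Q(\zeta)-Q(\zeta')|+|a||\zeta-\zeta'|\big)
\end{equation}
for $\zeta,\zeta'\in\partial\Delta$ with $|\varphi(\zeta)-p|,|\varphi(\zeta')-p|\le s$.

Take $s=d$ and apply Privalov's theorem. For small $d$ the term containing $Q$ on the right is absorbed, and we get
\begin{equation}\label{eq:Qholder}
\|Q\|_{C^{1/2}(\overline\Delta)}\le C\omega_p(d)|a| .
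\end{equation}
In particular $a\ne0$, and $|\varphi(\zeta)-p|\le Cd|\zeta-1|^{1/2}$ on $\partial\Delta$.

Now consider $Y(\tau)=\big(\eta^{-1}Q(\zeta(\tau)),\ |a|\tau\big)$. By \eqref{eq:Q}, it satisfies the inequality of Lemma \ref{lem:reg} with $\varepsilon(s)=C\eta^{-1}\omega_p(Cd\sqrt s\,)$. Since $p$ is a Dini point, we can choose $d$ so small that $\varepsilon$ is a gauge, $\Lambda(0)\le1$ and $\omega_p(d)\le\eta$. Then $|Y|\le C|a|$. Lemma \ref{lem:reg}(i) near $1$, and \eqref{eq:Qholder} away from $1$, give
$$
|Q(\zeta)|\le C\eta|a||\zeta-1|
$$
on $\partial\Delta$. As $Q/(\zeta-1)\in H^1$, the same bound holds on $\overline\Delta$. Therefore
$$
\varphi(\zeta)-p=AU(\zeta)=(\zeta-1)\big(A\bar a+O(\eta|a|)\big).
$$
The vectors $a+\bar a$ and $i(\bar a-a)$ are real, and $A$ maps them to $A\bar a$ and $iA\bar a$. Hence $A\bar a\in T_p^{1,0}\partial\Omega$ and $|a|\le C|A\bar a|$. The proposition follows.
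\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Proposition \ref{prop:reg}(ii) and \eqref{eq:normalpart}, which gives $\langle\varphi'(1),\nu_p\rangle=1/|\varphi^*(1)|$.

Let $\langle v,\nu_p\rangle>0$. For large $k$ the point $p-v/k$ lies in $\Omega$. Choose geodesics $\varphi_k$ and points $\zeta_k\in\Delta$ with $\varphi_k(1)=p$ and $\varphi_k(\zeta_k)=p-v/k$. By Proposition \ref{prop:small}, their diameters are bounded below. After reparametrizing and passing to a subsequence, we may assume that $\varphi_k\in\mathcal F_K$ for a fixed $K$, and that $\varphi_k$ converges uniformly to a geodesic $\varphi$. Since $\varphi$ is injective on $\overline\Delta$, we have $\zeta_k\to1$. The equicontinuity in Proposition \ref{prop:reg}(ii) gives
$$
\varphi'(1)=\lim_{k\to\infty}\frac{\varphi_k(\zeta_k)-p}{\zeta_k-1}\in\C v .
$$
By (i), $\varphi'(1)$ is a positive multiple of $v$. Composing with a hyperbolic automorphism fixing $1$, we obtain $\varphi'(1)=v$.

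Uniqueness up to parabolic automorphisms follows from Theorem \ref{thm:unique}, since the exponential factor there is bounded. Finally, $|f^*(t)|=\frac12(1+t^2)|\varphi^*(\zeta(t))|$ on $\R$, so \eqref{eq:normal} says that $|f^*(t)|$ has derivative zero at $0$. By \eqref{eq:parabolic}, replacing $f$ by $f\circ\sigma_a$ changes this derivative by $-2a|f^*(0)|$. So exactly one value of $a$ gives \eqref{eq:normal}.
\end{proof}

\section{Sharpness of the Dini condition}\label{sec:sharp}

The domain in Theorem \ref{thm:sharp} is modelled on the realization
$$
\{(w,x)\in\C\times\C^{n-1}:\re w>2|\im x|^2\}
$$
of the ball. We turn the real subspace $\{\im x=0\}$ through a small angle depending on $w$. The angle is the argument of a holomorphic function that tends to $0$ at infinity.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
{\it Step 1: an auxiliary function.} Let $\Sigma=\{w\in\C:|\arg(w+\frac12)|<3\pi/4\}$, and write $R=1+|w|$. For $w\in\Sigma$ and $s\ge1$ we have $|s+w|\ge c(s+R)$. Define
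$$
B(w)=B_0+\int_1^\infty\omega(s^{-2})\Big(\frac1s-\frac1{s+w}\Big)ds,\qquad w\in\Sigma,
$$
with a real constant $B_0$. By concavity, $\omega(s^{-2})\le(1+R/s^2)\,\omega(1/R)$. Since $\int_1^\infty(1+R/s^2)R(s+R)^{-2}ds\le2$, it follows that
$$
|\im B|+R^k|B^{(k)}|\le C\omega(1/R),\qquad 1\le k\le3 .
$$
Splitting the integral at $s=R$ gives
\begin{equation}\label{eq:m}
m(w):=\re B(w)=\frac12\int_{R^{-2}}^1\frac{\omega(t)}t\,dt+O(1).
\end{equation}
So $m\to\infty$ as $w\to\infty$, and $m=O(1+\log R)$. Choose $B_0$ so that $m\ge1$ on $\Sigma$.

For small $\eta>0$ put $b=B^{-\eta}$. Then $|b|\le1$, and $b\to0$ at infinity. Let $\chi_0$ be a smooth function supported in $\Sigma$, equal to $1$ near $\{\re w\ge0\}$, with $|\nabla^k\chi_0|\le CR^{-k}$ for $0\le k\le3$. The function $\vartheta=\chi_0\arg b$ satisfies
\begin{equation}\label{eq:theta}
|\nabla^k\vartheta|\le C\eta\,\omega(1/R)R^{-k}/m,\qquad0\le k\le3 .
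\end{equation}

\smallskip
{\it Step 2: the domain.} Let $p=e_1$. On $\{z_1\ne1\}$ use the holomorphic coordinates $(w,x)$ given by
$$
D=1-z_1,\qquad x=\frac{\hat z}D,\qquad w=\frac2D-1-x\cdot x .
$$
In these coordinates $(|z|^2-1)/|D|^2=-\re w+2|\im x|^2$. Take a smooth function $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $|z|<2$ define
$$
G(z)=|D|^2\,\chi\Big(\frac{|x|^2}{m(w)}\Big)\re\big((1-e^{-2i\vartheta(w)})\,x\cdot x\big)
$$
if $z_1\neq1$ and $w\in\Sigma$, and $G(z)=0$ otherwise.

On the support of $G$ we have $|x|^2\le2m=O(1+\log R)$. Hence $R\approx|D|^{-1}$ there, and derivatives with respect to $z$ satisfy
$$
|\nabla^kx|\le C\sqrt m\,|D|^{-k},\qquad|\nabla^kw|\le C|D|^{-k-1},\qquad0\le k\le3 .
$$
The chain rule and \eqref{eq:theta} give
$$
|\nabla^kG|\le C\eta\,\omega(|D|)|D|^{2-k},\qquad0\le k\le3 .
$$
So $G$ is of class $C^2$, and its second derivatives have modulus of continuity $C\eta\omega$. To check this at two points with $|z-\tilde z|\le|D(z)|/2$, use the case $k=3$ and concavity; otherwise use the case $k=2$. The support of $G$ approaches $\{z_1=1\}$ only at $p$, because $|\hat z|^2\le2m|D|^2$ on it. Thus $G$ is $C^\infty$ away from $p$.

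For small $\eta$, the function $r=|z|^2-1+G$ has positive definite Hessian. So $\Omega=\{|z|<2:r(z)<0\}$ is strongly convex, has the stated regularity, and tends to the ball as $\eta\to0$. Moreover $\nu_p=e_1$ and $\overline\Omega\cap\{z_1=1\}=\{p\}$. With $\chi=\chi(|x|^2/m)$ for $w\in\Sigma$ and $\chi=0$ otherwise,
\begin{equation}\label{eq:r}
r/|D|^2=-\re w+2(1-\chi)|\im x|^2+2\chi\,|\im(e^{-i\vartheta}x)|^2 .
\end{equation}
In particular $\re w>0$ on $\Omega$.

\smallskip
{\it Step 3: proof of {\rm(i)}.} For $s\in\R^{n-1}$ with $|s|\le1$, define $\varphi_s$ by
$$
w=\frac{1+\zeta}{1-\zeta},\qquad x=b(w)\,s .
$$
Since $\vartheta$ is small, $\re(x\cdot x)\ge0$. So $D=2/(1+w+x\cdot x)$ is well defined with $|D|\le2$, and $|\varphi_s|^2\le1+8\vartheta^2<4$. Along $\varphi_s$ we have $\chi=1$, and $e^{-i\vartheta}x$ is real. By \eqref{eq:r}, $\varphi_s(\Delta)\subset\Omega$.

The function $(w-1)/(w+1)$ maps $\Omega$ to $\Delta$ and is a left inverse of every $\varphi_s$. Hence the $\varphi_s$ are geodesics, and their images are pairwise distinct. As $\zeta\to1$ we have $x\to0$ and $D/(1-\zeta)\to1$. Since $\varphi_s=(1-D,Dx)$, it follows that $\varphi_s(1)=p$ and $\varphi_s'(1)=e_1$.

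\smallskip
{\it Step 4: proof of {\rm(ii)}.} Let $\varphi(1)=p$, and let $\varphi$ have radial derivative $v$ at $1$. By Proposition \ref{prop:reg}(iii) and \eqref{eq:normalpart}, $\varphi'(1)=v$ and $v_1>0$. Let $f,f^*$ be as in Section \ref{sec:unique}, and regard $D,w,x,b$ as functions of $\tau$ by composing with $f$. As $\tau\to0$ in $\overline\HH$,
$$
|D|\approx|\tau|,\qquad x\to-\hat v/v_1,\qquad b\to0,\qquad 1/b=O(\log(1/|\tau|)).
$$

We have $\partial z/\partial w=\frac12D^2(1,-x)$ and $\partial z/\partial x_j=2x_j\,\partial z/\partial w+De_{j+1}$. So the slope of the covector $f^*$ in the coordinates $(w,x)$ is
$$
\xi:=\Big(\frac{f^*\cdot\partial z/\partial x_j}{f^*\cdot\partial z/\partial w}\Big)_j
=2x+\frac{2\widehat{f^*}}{D\,(f_1^*-x\cdot\widehat{f^*})}.
$$
Since $f_1^*(0)\ne0$ and $\widehat{f^*}=O(|\tau|^\alpha)$, the map $\xi$ is holomorphic on a small half-disc and is $O(|\tau|^{\alpha-1})$. After a dilation of $\tau$, the maps
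$$
u_1=b\,\xi/(4i),\qquad u_2=x/b
$$
therefore belong to $\mathcal H$.

For small real $t\neq0$ we have $\chi=1$ near $f(t)$, since $x$ is bounded and $m\to\infty$. There $\partial\Omega$ is defined by $-\re w+2|Z|^2$, where $Z=\im(e^{-i\vartheta}x)$. The $x$-derivative of this function is $-2ie^{-i\vartheta}Z$, and its $w$-derivative is $-\frac12+O(|t|)$ by \eqref{eq:theta}. Thus $\xi=4ie^{-i\vartheta}Z(1+O(|t|))$. That is,
$$
u_1(t)=|b|\,Z\,(1+O(|t|)),\qquad\im u_2(t)=Z/|b| .
$$
So $\im u_1(t)=O(|t|)$ and $u_1(t)\to0$. Lemma \ref{lem:dyadic}(i) gives $[u_1]_j=O(2^{-3j/4})$. As $|\im u_2|\le2|u_1|/|b|^2$, we get $[\im u_2]_j=O(2^{-j/2})$. By the same lemma, $u_2(iy)$ is bounded. Hence $x=bu_2\to0$ along the imaginary axis, and $\hat v=0$.
\end{proof}

\begin{remark}\label{rem:rate}
Steps 1--3 also work with $b=e^{-\eta B}$, $\vartheta=-\eta\chi_0\im B$ and the cut-off $\chi(|x|^2)$. One only has to replace $m$ by $1$ in \eqref{eq:theta} and in Step 2. By \eqref{eq:m}, the resulting distinct geodesics satisfy
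$$
|\varphi_s(1-t)-\varphi_0(1-t)|\le Ct\exp\Big(-\frac\eta2\int_t^1\frac{\omega(t')}{t'}\,dt'\Big),
$$
while $\omega_p\le C\omega$. So Theorem \ref{thm:unique} becomes false if $C_\Omega$ is replaced by a sufficiently small positive constant.
\end{remark}

\section{Complex Monge-Amp\`ere equations and boundary spherical representations}\label{sec:MA}

In this section $p$ is an arbitrary boundary point of a bounded strongly linearly convex domain with $C^2$-smooth boundary. We write $\Pi(\zeta)=(1-|\zeta|^2)/|1-\zeta|^2$.

\subsection{The pluricomplex Poisson kernel}

\begin{proof}[Proof of Theorem \ref{thm:MA}{\rm(i)}]
For $z\in\Omega$ choose a geodesic with $\varphi(0)=z$ and $\varphi(1)=p$, and put $P(z)=-|\varphi^*(1)|$. If $\psi$ is a second such geodesic, then $\varrho\circ\psi$ fixes $0$. So the limit in \eqref{eq:angular} is at least $1$ by the Schwarz lemma, and by symmetry it equals $1$. Thus $P$ is well defined. The transformation rule in (F2) gives
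\begin{equation}\label{eq:slice}
P\circ\varphi=-|\varphi^*(1)|\,\Pi\qquad\text{whenever }\varphi(1)=p .
\end{equation}

Let $z_k\to z\in\Omega$ and $w_k\to p$. Choose geodesics with $\varphi_k(0)=z_k$ and $\varphi_k(s_k)=w_k$, where $0<s_k<1$; then $s_k\to1$. Put $q_k=\varphi_k(1)$. By \eqref{eq:normalpart},
$$
d_\Omega(w_k)=\re\langle q_k-w_k,\nu_{q_k}\rangle+O(|q_k-w_k|^2)
=\frac{1-s_k}{|\varphi_k^*(1)|}+O((1-s_k)^{2\alpha}).
$$
Every limit of the $\varphi_k$ joins $z$ to $p$, so $|\varphi_k^*(1)|\to-P(z)$. As $g_\Omega(z_k,w_k)=\log s_k$, we get $g_\Omega(z_k,w_k)/d_\Omega(w_k)\to P(z)$. This proves the locally uniform convergence and the continuity of $P$ on $\Omega$.

By (F2), $g_\Omega(\cdot,w)$ is the supremum of $\log|F|$ over all holomorphic $F\colon\Omega\to\Delta$ with $F(w)=0$. It is therefore plurisubharmonic, and so is $P$. By \eqref{eq:slice}, each point lies on a proper disc along which $P$ is harmonic. Hence $P$ is maximal, and $(dd^cP)^n=0$ by \cite{BT82}.

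Since $-g_\Omega\sim2e^{-2k_\Omega}$ as $k_\Omega\to\infty$, (F4) gives $|P|\le Cd_\Omega$ away from $p$. So $P$ extends continuously by $0$ to $\partial\Omega\setminus\{p\}$. For the same reason,
$$
\lim_{w\to p}\big(k_\Omega(z,w)-k_\Omega(z_0,w)\big)=\frac12\log\frac{P(z_0)}{P(z)} .
$$
The horospheres with center $p$ are by definition the sub-level sets of this limit, so they are the sub-level sets of $P$.

It remains to describe the pole. Let $\mathbb B\subset\Omega$ be a ball of some radius $a$, tangent to $\partial\Omega$ at $p$. Letting $w\to p$ along the normal in $g_\Omega\le g_{\mathbb B}$, we obtain
\begin{equation}\label{eq:upper}
P(z)\le-\frac{2\re\langle p-z,\nu_p\rangle-|z-p|^2/a}{|\langle p-z,\nu_p\rangle|^2},\qquad z\in\mathbb B .
\end{equation}
Next fix a geodesic with $\varphi(1)=p$. Letting $s\to1$ in $g_\Omega(z,\varphi(s))\ge g_\Delta(\varrho(z),s)$, we obtain $P\ge-|\varphi^*(1)|\,\Pi\circ\varrho$. By \eqref{eq:rho}, these two bounds give
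$$
P(z)=-2\re\frac1{\langle p-z,\nu_p\rangle}+o(|z-p|^{-1})
$$
as $z\to p$ nontangentially. This implies the last line of \eqref{eq:MA}.
\end{proof}

\subsection{The space of geodesic discs through a boundary point}
We shall use Brown's theorem \cite{Bro61}: a topological space which is the union of an increasing sequence of open subsets, each homeomorphic to $\R^m$, is itself homeomorphic to $\R^m$.

\begin{proof}[Proof of Theorem \ref{thm:MA}{\rm(ii)}]
We now parametrize geodesics by $\lambda=(1+\zeta)/(1-\zeta)$, which ranges over $H=\{\re\lambda>0\}$. Let $\mathcal X$ be the set of geodesics $f\colon H\to\Omega$ with
$$
f(\infty)=p,\qquad P\circ f=-\re\lambda,\qquad\int_\R t\,|f(it)-p|^4\,dt=0,
$$
with the topology of uniform convergence. The integral converges because $|f(it)-p|=O(|t|^{-\alpha})$. By \eqref{eq:slice}, every geodesic disc with $p$ in its closure has exactly one parametrization in $\mathcal X$.

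This parametrization is obtained from any $\varphi$ with $\varphi(1)=p$ by a dilation and a vertical translation of $H$. Their parameters depend continuously on $\varphi\in\mathcal F_K$, by (F3) and dominated convergence. Hence the sets
$$
\mathcal X_d=\{f\in\mathcal X:{\rm diam}\,f(H)\ge d\},\qquad d>0,
$$
are compact. If $f,\tilde f\in\mathcal X$ and $R\colon\Omega\to H$ is the left inverse of $f$, then \eqref{eq:angular} and Julia's lemma give
\begin{equation}\label{eq:julia}
R\circ\tilde f(\lambda)=\lambda+q(\lambda),\qquad\re q\ge0 .
\end{equation}

\smallskip
{\it Step 1: the map $\Phi(f,\lambda)=f(\lambda)$ is a homeomorphism from $\mathcal X\times\overline H$ onto $\overline\Omega\setminus\{p\}$.} Here $\overline H$ is the closure in $\C$. The map is continuous. It is proper, by the compactness of $\mathcal X_d$ and because $f(\infty)=p$. Its image contains $\Omega$, so it is onto. It remains to prove injectivity, and by Lemma \ref{lem:asym} it suffices to consider two discs.

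Suppose that the closed discs of $f$ and $\tilde f$ share a point $z\ne p$. After vertical translations, which preserve \eqref{eq:julia}, we have $f(s)=\tilde f(s)=z$ with $s=-P(z)\ge0$. If $s>0$, then $q(s)=0$, so $q\equiv0$. If $s=0$, apply \eqref{eq:angular} at the point $z$. It shows that $R\circ\tilde f(\lambda)/\lambda$ has a positive limit as $\lambda\to0^+$, and that exchanging $f$ and $\tilde f$ inverts this limit. We may therefore assume that the limit is at most $1$. Then $\re q(\lambda)=o(\lambda)$, and Harnack's inequality gives $\re q\equiv0$. In both cases the discs coincide by \eqref{eq:rigid}.

\smallskip
{\it Step 2: $\mathcal X$ is homeomorphic to $\C^{n-1}$.} Fix $f_0\in\mathcal X$, with left inverse $R_0$. By (F2), the level set $\{R_0=s\}$ is the intersection of $\Omega$ with a complex affine hyperplane through $f_0(s)$. For real $s>0$, let $B_s$ be the open ball in this hyperplane with center $f_0(s)$ and radius $s^{-3/4}$.

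The conormal direction of the hyperplane differs from $\bar\nu_p$ by $O(s^{-\alpha})$ as $s\to\infty$. So \eqref{eq:normalpart} gives, uniformly for $z\in B_s$,
$$
\langle p-z,\nu_p\rangle=\frac{2+o(1)}s,\qquad|z-p|^2=O(s^{-3/2}).
$$
For large $s$, therefore, $B_s\subset\mathbb B$, and $P<-s/2$ on $B_s$ by \eqref{eq:upper}. Let $j_s\colon B_s\to\mathcal X$ send a point to the geodesic through it. This map is continuous by Step 1.

We claim that $j_s$ is injective. Suppose that $f(\lambda_1),f(\lambda_2)\in B_s$, and write $R_0\circ f=\lambda+q$ as in \eqref{eq:julia}. Then $\lambda_i+q(\lambda_i)=s$ and $\re\lambda_i>s/2$, so $\re q(\lambda_i)<\re\lambda_i$. By the Schwarz-Pick lemma,
$$
|\lambda_1-\lambda_2|^2=|q(\lambda_1)-q(\lambda_2)|^2
\le\frac{\re q(\lambda_1)\re q(\lambda_2)}{\re\lambda_1\re\lambda_2}\,|\lambda_1-\lambda_2|^2 .
$$
Hence $\lambda_1=\lambda_2$. (This univalence argument is familiar from free convolution; cf.\ \cite{Bia97}.)

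If $f(\lambda)\in B_s$ and $f_k\to f$ in $\mathcal X$, then Hurwitz's theorem gives $\lambda_k\to\lambda$ with $R_0(f_k(\lambda_k))=s$. Thus $f_k(\lambda_k)\in B_s$ for large $k$. So $j_s$ is a homeomorphism onto an open subset of $\mathcal X$. This subset lies in some $\mathcal X_d$, since $B_s$ is at positive distance from $p$.

Conversely, fix $d>0$. By Lemma \ref{lem:asym}, $R_0\circ f(\lambda)=\lambda+o(s)$ for $|\lambda-s|\le s/2$, uniformly in $f\in\mathcal X_d$. For large $s$, Rouch\'e's theorem gives a point $\lambda$ of this disc with $R_0(f(\lambda))=s$. As $|f(\lambda)-f_0(s)|=O(s^{-\alpha})$ and $\alpha>3/4$, we have $f(\lambda)\in B_s$. Hence $\mathcal X_d\subset j_s(B_s)$ for all large $s$.

We can therefore choose $s_k\to\infty$ so that the open cells $j_{s_k}(B_{s_k})$ increase to $\mathcal X$. Brown's theorem provides a homeomorphism $\Theta\colon\mathcal X\to\C^{n-1}$.

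\smallskip
{\it Step 3: the representation.} For $f\in\mathcal X$ and $\lambda\in\overline H$ put
$$
\Psi(f(\lambda))=\Big(\frac{w-1}{w+1},\ \frac{2\Theta(f)}{w+1}\Big),\qquad w=\lambda+|\Theta(f)|^2 .
$$
By Steps 1 and 2 and the Cayley transform, $\Psi$ is a homeomorphism from $\overline\Omega\setminus\{p\}$ onto $\overline{\mathbb B}^n\setminus\{e_1\}$. It extends to the one-point compactifications, with $\Psi(p)=e_1$. For fixed $f$, the map $\Psi\circ f$ is a conformal parametrization of the intersection of $\mathbb B^n$ with a complex line through $e_1$, so it is a complex geodesic. Finally,
$$
\frac{1-|\Psi(f(\lambda))|^2}{|1-\Psi_1(f(\lambda))|^2}=\re w-|\Theta(f)|^2=\re\lambda=-P(f(\lambda)).\qedhere
$$
\end{proof}

\begin{remark}
If $p$ is a Dini point and $\nu_p=e_1$, one can take $\Theta(f)=-\hat v/v_1$, where $v$ is the direction of $f$ at $p$. This map is bijective by Theorem \ref{thm:main}, continuous by Proposition \ref{prop:reg}(ii), and proper by Proposition \ref{prop:small}. With this choice $\Psi$ preserves the directions of the discs at $p$, as in \cite{CHL88,HW22}. Theorem \ref{thm:sharp} shows that no such choice is possible in general.
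\end{remark}

\end{document}
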